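\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbf R}^n}
\newcommand{\cf}{\mathcal F}
\newcommand{\cm}{\mathcal M}
\newcommand{\cs}{\mathcal S}
\newcommand{\ep}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Weighted multilinear Poincar\'e inequalities]{A short proof of the weighted multilinear Poincar\'e inequality for H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted multilinear Poincar\'e inequality of Maldonado, Moen and Naibo, in the full range $1/m<p\le q<\infty$. The main point is that the power bump condition on the weights is already a Carleson condition, by H\"older's inequality and a geometric series. The proof needs no dyadic cubes, Calder\'on--Zygmund decomposition, sparse families, product spaces or reverse doubling.
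\end{abstract}

\maketitle

\section{Introduction and main result}

On a Euclidean ball $B$, the Poincar\'e inequality
\[
\|f-f_B\|_{L^q(B)}\le C\,\|\nabla f\|_{L^p(B)},\qquad f_B=\frac1{|B|}\int_B f\,dx,
\]
has no extension to $p<1$ for general smooth $f$, see Buckley--Koskela \cite{BK94}. Maldonado--Moen--Naibo \cite{MMN} found a replacement for products of $m$ functions: when each factor is measured in its own space $L^{p_i}$, the exponent given by $1/p=\sum_i1/p_i$ can be any number above $1/m$. Their theorem allows weights and subelliptic gradients. The aim of this note is to give a simpler proof of it.

Throughout, a weight is a nonnegative measurable function that is finite almost everywhere, $|E|$ is the measure of $E$, and $\av{g}{E}=g_E$ is the average of $g$ over $E$.

\begin{theor}[{\cite[Theorem 1]{MMN}}]\label{main}
Let $m\ge1$, $1<p_1,\dots,p_m<\infty$, $\frac1p=\sum_{i=1}^m\frac1{p_i}$ and $\frac1m<p\le q<\infty$. Fix $t>1$ and set
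\[
\tau=qt\quad\text{if } q>1,\qquad\qquad \tau=q\quad\text{if } q\le1.
\]
Let $Y$ be a finite family of smooth vector fields satisfying H\"ormander's condition in a bounded connected open set $\Omega\subset\rn$, with Carnot--Carath\'eodory metric $\rho$, and let $\Omega_0\subset\subset\Omega$ be open. Suppose that the weights $u,v_1,\dots,v_m$ satisfy
\begin{equation}\label{bump}
A:=\sup_{P}\ \diam_\rho(P)\,|P|^{\frac1q-\frac1p}\,\av{u^\tau}{P}^{1/\tau}\prod_{i=1}^m\av{v_i^{-tp_i'}}{P}^{1/(tp_i')}<\infty,
\end{equation}
where $P$ runs over the $\rho$-balls centered in $\overline{\Omega_0}$. Then there are $r_0,C>0$, independent of the weights, such that
\begin{equation}\label{poincare}
\Big\|\Big(\prod_{k=1}^m f_k-\prod_{k=1}^m (f_k)_B\Big)u\Big\|_{L^q(B)}
\le CA\sum_{k=1}^m\big\||Yf_k|v_k\big\|_{L^{p_k}(B)}\prod_{i\ne k}\|f_iv_i\|_{L^{p_i}(B)}
\end{equation}
for every $\rho$-ball $B\subset\overline{\Omega_0}$ of radius less than $r_0$ and all $f_1,\dots,f_m\in C^1(\overline B)$.
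\end{theor}

\begin{remark}
The two values of $\tau$ give the two weight conditions of \cite{MMN}. The weights are given there on $\Omega_0$, while a ball $P$ in \eqref{bump} may leave that set. It does not matter how the integrands are continued, because we only use their integrals over $P\cap B$.
\end{remark}

\begin{remark}
The proof in \cite{MMN} applies the representation formula of Lu--Wheeden \cite{LW98b} on the product space $\Omega^m$. It then bounds the resulting potential operator by means of Christ's dyadic cubes and a Calder\'on--Zygmund decomposition, in the tradition of Sawyer--Wheeden \cite{SW92}, P\'erez \cite{Pe94} and Moen \cite{M09}. Along the way one must check that balls are uniformly spaces of homogeneous type, that reverse doubling holds, and that the kernel satisfies growth conditions. The later extensions \cite{MN,BMMN} also go through potential operators.

Recent treatments of weighted Poincar\'e inequalities on Euclidean cubes use sparse domination, see Kurki--V\"ah\"akangas \cite{KV}, Lerner--Lorist--Ombrosi \cite{LLO} and Lorist--Wagenaar \cite{LoWa}. The power bump estimate for multilinear sparse forms is in Hatano--Kawasumi--Saito--Tanaka \cite{HKST}. To obtain Theorem \ref{main} in this way, one still has to build a dyadic system adapted to $\rho$ and to $B$, and then select a sparse family depending on the functions.

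We make neither construction. We sum over a fixed family of balls covering $B$ at every scale, and show that the weights themselves supply the packing that sparseness usually provides (Lemma \ref{packing}). The only substantial results we quote are the doubling property and Jerison's unweighted $L^1$ inequality, both of which are also inputs in \cite{MMN}. The results of \cite{MMN} on general kernels and Orlicz bumps are not needed and are not reproved.
\end{remark}

\begin{remark}
The closest precedent for Lemma \ref{packing} that we know is due to Sawyer--Wang \cite{SaWa}, who build on Tanaka--Yabuta \cite{TY}. They observe that a power larger than one of the bump functional of a single weight automatically satisfies a Carleson condition, and deduce a short proof of the Sawyer--Wheeden theorem for $p<q$. We work instead with the whole product in \eqref{bump}, radius included, and this reaches $p=q$ as well. Inequalities like the intermediate estimate \eqref{smallpower} appear in \cite[\S8]{LLO} as a criterion for sparse domination, and a similar geometric sum occurs in \cite[Lemma 1]{MMN}.

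The remaining ingredients are standard. Lemma \ref{embedding} is the Carleson--Duren embedding \cite{Du} with its usual covering proof, cf.\ \cite[Chapter II]{St}. The passage from bumps to maximal functions is as in \cite{Pe94,MMN}. For telescoping along chains of balls, see \cite{HK00,LW98b}.
\end{remark}

In \S\ref{secc:sums} we introduce the multilinear sums that replace potential operators and state a weighted bound for them, which is proved in \S\ref{secc:proofsums}. In \S\ref{secc:proofmain} we dominate the oscillation of a product by these sums and conclude.

\section{Multilinear sums over balls}\label{secc:sums}

Let $(X,\rho)$ be a metric space with a Borel measure. Balls are open and come with a specified center and radius. We write $r(P)$ for the radius of $P$, and $aP$ for the concentric ball of radius $a\,r(P)$. Fix a ball $B=B_\rho(x_0,R)$ and assume that
\begin{equation}\label{doubling}
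0<|B_\rho(x,2r)|\le L\,|B_\rho(x,r)|<\infty,\qquad x\in B,\quad 0<r\le4R.
\end{equation}
Call a ball \emph{admissible} if its center is in $B$ and its radius is at most $6R$.

For $j\ge0$ let $R_j=2^{-j}R$, and let $Z_j$ be a maximal subset of $B$ whose points are at mutual distance at least $R_j$. It is finite by \eqref{doubling}, and each point of $B$ is at distance less than $R_j$ from it. Set
\[
\cf_j=\{B_\rho(z,2R_j):z\in Z_j\},\qquad \cf=\bigcup_{j\ge0}\cf_j,
\]
and let $\cf(P)$ consist of the $Q\in\cf$ with $Q\subset P$ and $r(Q)\le r(P)$. We use three familiar properties.

\smallskip
\noindent(P1) \emph{No point lies in more than $L^4$ balls of $\cf_j$.} Indeed, if $z\in Z_j$ and $\rho(y,z)<2R_j$, then $B_\rho(z,R_j/2)\subset B_\rho(y,3R_j)\subset B_\rho(z,5R_j)$. The balls $B_\rho(z,R_j/2)$ are disjoint, and each of these fills at least the fraction $L^{-4}$ of $B_\rho(y,3R_j)$.

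\smallskip
\noindent(P2) \emph{Every $\mathcal G\subset\cf$ contains disjoint balls $Q_l$ such that $\mathcal G\subset\bigcup_l\cf(3Q_l)$.} To find them, list $\mathcal G$ by nonincreasing radius and keep each ball that misses those already kept. Note that $3Q_l$ is admissible and $|3Q_l|\le L^2|Q_l|$.

\smallskip
\noindent(P3) \emph{The operator $\cm_sh=\sup_{Q\in\cf}\av{|h|^s}{Q}^{1/s}\chi_Q$ is bounded on $L^a(X)$ for $1\le s<a<\infty$.} By (P2), $\cm_1$ is of weak type $(1,1)$, so this follows from Marcinkiewicz interpolation.

\smallskip
For nonnegative measurable functions $g_1,\dots,g_m$ on $B$, extended by zero, define
\[
\cs(g_1,\dots,g_m)=\sum_{Q\in\cf}r(Q)\prod_{i=1}^m\av{g_i}{Q}\,\chi_Q .
\]

\begin{theor}\label{sums}
Let $p_i,p,q,t,\tau$ be as in Theorem \ref{main}. Let $u,v_1,\dots,v_m$ be weights on $B$, extend $u$ and $v_i^{-1}$ by zero, and suppose that for some $A<\infty$
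\begin{equation}\label{W}
W(P):=r(P)\,\av{u^\tau}{P}^{1/\tau}\prod_{i=1}^m\av{v_i^{-tp_i'}}{P}^{1/(tp_i')}\le A\,|P|^{\frac1p-\frac1q}
\end{equation}
for all admissible $P$. Then, with $C$ depending only on $L$ and the exponents,
\[
\|u\,\cs(g_1,\dots,g_m)\|_{L^q(B)}\le CA\prod_{i=1}^m\|g_iv_i\|_{L^{p_i}(B)} .
\]
\end{theor}

\section{Proof of Theorem \ref{sums}}\label{secc:proofsums}

The first lemma is the heart of the matter. It says that for a product of powers of averages and a positive power of the radius, a bound on each ball implies a Carleson condition. Constants in this section depend only on $L$ and the exponents.

\begin{lemma}\label{packing}
Let $\sigma_0,\dots,\sigma_m\ge0$ be integrable, let $\alpha,\theta_0,\dots,\theta_m>0$ and $\gamma\ge0$, and set
\[
w(P)=r(P)^\alpha\prod_{i=0}^m\av{\sigma_i}{P}^{\theta_i}.
\]
If $w(P)\le\Lambda|P|^\gamma$ for all admissible $P$, then for all such $P$
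\[
\sum_{Q\in\cf(P)}w(Q)\,|Q|\le C\Lambda\,|P|^{1+\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\ep=1/(1+\theta_0+\dots+\theta_m)$. Then
\[
w(Q)^\ep|Q|=r(Q)^{\alpha\ep}\,|Q|^\ep\prod_{i=0}^m\Big(\int_Q\sigma_i\Big)^{\ep\theta_i},
\]
and the exponents $\ep,\ep\theta_0,\dots,\ep\theta_m$ add up to one. H\"older's inequality for sums and (P1) give
\begin{align*}
\sum_{Q\in\cf_j,\ Q\subset P}w(Q)^\ep|Q|
&\le L^4(2R_j)^{\alpha\ep}\,|P|^\ep\prod_{i=0}^m\Big(\int_P\sigma_i\Big)^{\ep\theta_i}\\
&=L^4\Big(\frac{2R_j}{r(P)}\Big)^{\alpha\ep}w(P)^\ep|P| .
\end{align*}
Summing over the $j$ with $2R_j\le r(P)$, we get
\begin{equation}\label{smallpower}
\sum_{Q\in\cf(P)}w(Q)^\ep|Q|\le C\,w(P)^\ep|P|\le C\,(\Lambda|P|^\gamma)^\ep\,|P| .
\end{equation}
The missing factor satisfies $w(Q)^{1-\ep}\le(\Lambda|Q|^\gamma)^{1-\ep}\le(\Lambda|P|^\gamma)^{1-\ep}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{embedding}
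Under the hypotheses of Lemma \ref{packing}, let $1/s=1+\gamma$. Then for every measurable $H\ge0$,
\[
\sum_{Q\in\cf}w(Q)\,|Q|\,\inf_QH\le C\Lambda\,\|H\|_{L^s(X)} .
\]
\end{lemma}

\begin{proof}
We may assume $\|H\|_{L^s}=1$. The set $E_\lambda=\{H>\lambda\}$ then has measure at most $\lambda^{-s}$, so $|E_\lambda|^\gamma\le\lambda^{s-1}$. Apply (P2) to the balls of $\cf$ contained in $E_\lambda$, and Lemma \ref{packing} to each $3Q_l$:
\[
\sum_{Q\in\cf,\ Q\subset E_\lambda}w(Q)|Q|\le C\Lambda\sum_l|Q_l|^{1+\gamma}\le C\Lambda|E_\lambda|^{1+\gamma}\le C\Lambda\,\lambda^{s-1}|E_\lambda| .
\]
Now integrate over $\lambda>0$. Each $Q$ is counted whenever $\lambda<\inf_QH$, and $\int_0^\infty\lambda^{s-1}|E_\lambda|\,d\lambda=1/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
Assume that $u$ is not zero a.e. All the factors of $W(B)$ are then positive, hence finite, so $u^\tau$ and $v_i^{-tp_i'}$ are integrable. Write $\cs=\cs(g_1,\dots,g_m)$, and put
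\[
s_i=(tp_i')'<p_i,\qquad H=\prod_{i=1}^m\cm_{s_i}(g_iv_i\chi_B).
\]
By H\"older's inequality, for $Q\in\cf$,
\begin{equation}\label{split}
\prod_{i=1}^m\av{g_i}{Q}\le\prod_{i=1}^m\av{v_i^{-tp_i'}}{Q}^{1/(tp_i')}\cdot\inf_QH .
\end{equation}
By H\"older's inequality and (P3), $\|H\|_{L^p}\le C\prod_i\|g_iv_i\|_{L^{p_i}(B)}$. It is therefore enough to show that $\|u\cs\|_{L^q}\le CA\|H\|_{L^p}$.

Suppose first that $q\le1$. Use $(\sum a_Q)^q\le\sum a_Q^q$, then \eqref{split}, and then Lemma \ref{embedding} with $w=W^q$, $\Lambda=A^q$, $\gamma=q/p-1$ and $s=p/q$:
\[
\int_B(u\cs)^q\le\sum_{Q\in\cf}W(Q)^q\,|Q|\,\inf_QH^q\le CA^q\|H^q\|_{L^{p/q}}=CA^q\|H\|_{L^p}^q .
\]

Suppose now that $q>1$. Let $\phi\ge0$ with $\|\phi\|_{L^{q'}}=1$, and let $s_0=(qt)'<q'$. For $Q\in\cf$ we have $\av{u\phi}{Q}\le\av{u^{qt}}{Q}^{1/(qt)}\inf_Q\cm_{s_0}\phi$. Use this with \eqref{split}, and then Lemma \ref{embedding} with $w=W$, $\Lambda=A$, $\gamma=1/p-1/q$ and $1/s=1/p+1/q'$:
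\begin{align*}
\int_Bu\,\cs\,\phi&\le\sum_{Q\in\cf}W(Q)\,|Q|\,\inf_Q\big(H\,\cm_{s_0}\phi\big)\le CA\,\|H\,\cm_{s_0}\phi\|_{L^s}\\
&\le CA\,\|H\|_{L^p}\|\cm_{s_0}\phi\|_{L^{q'}}\le CA\,\|H\|_{L^p}.
\end{align*}
Taking the supremum over $\phi$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secc:proofmain}

Write $Y=\{Y_1,\dots,Y_M\}$ and $|Yf|=(\sum_l|Y_lf|^2)^{1/2}$. An absolutely continuous curve $\zeta:[0,T]\to\Omega$ is \emph{subunit} if $\zeta'=\sum_lc_lY_l(\zeta)$ a.e., with $c_l$ measurable and $\sum_lc_l^2\le1$. The distance $\rho(x,y)$ is the infimum of the times $T$ in which a subunit curve can go from $x$ to $y$. In particular, subunit curves are $1$-Lipschitz for $\rho$. H\"ormander's condition, that the fields and their commutators up to a fixed length span $\rn$ at each point, makes $\rho$ a metric inducing the usual topology of $\Omega$.

We quote two classical theorems. There are $r_1,L,C_0>0$, depending on $\Omega$, $\Omega_0$ and $Y$, such that every ball $P$ centered in $\overline{\Omega_0}$ with $r(P)\le r_1$ has compact closure in $\Omega$ and satisfies
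\begin{gather}
|2P|\le L\,|P|,\label{NSW}\\
\int_P|f-f_P|\,dx\le C_0\,r(P)\int_P|Yf|\,dx,\qquad f\in C^1(\overline P).\label{Jerison}
\end{gather}
Inequality \eqref{NSW} is due to Nagel--Stein--Wainger \cite{NSW}, and \eqref{Jerison} to Jerison \cite{J86}; for the $L^1$ form see also \cite[Theorem 1]{FLW95} and Remark \ref{dilated} below. Such a ball $P$ is not all of the connected set $\Omega$, so the distance from its center takes every value in $[0,r(P))$. Hence
\begin{equation}\label{diam}
r(P)\le\diam_\rho(P).
\end{equation}

Set $r_0=r_1/6$ and fix $B=B_\rho(x_0,R)\subset\overline{\Omega_0}$ with $R<r_0$. By \eqref{NSW}, the assumption \eqref{doubling} holds for $X=\Omega$ with Lebesgue measure, so $\cf$ and $\cs$ are defined.

\begin{lemma}[Pointwise bound]\label{pointwise}
For $f_1,\dots,f_m\in C^1(\overline B)$ and $x\in B$,
\[
\Big|\prod_{k=1}^mf_k(x)-\prod_{k=1}^m(f_k)_B\Big|\le C\sum_{k=1}^m\cs\big(|f_1|,\dots,|Yf_k|,\dots,|f_m|\big)(x),
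\]
where $C$ depends only on $m$, $L$ and $C_0$.
\end{lemma}

\begin{proof}
Take a subunit curve $\zeta$ going from $x_0$ to $x$ in a time $T<R$, and let it rest at $x$ during $[T,R]$. Put $x_j=\zeta(R-R_j)$ and $B_j=B_\rho(x_j,R_j)$. Since $\rho(x_j,x_{j+1})\le R_{j+1}$ and $\rho(x_j,x)\le\max\{T-R+R_j,0\}<R_j$, we have
\[
B=B_0\supset B_1\supset B_2\supset\cdots\ni x,\qquad B_j\subset3B_{j+1}.
\]
Thus $|B_j|\le L^2|B_{j+1}|$. Let $a_{k,j}=(f_k)_{B_j}$. By \eqref{Jerison},
\[
|a_{k,j+1}-a_{k,j}|\le L^2\av{|f_k-a_{k,j}|}{B_j}\le CR_j\av{|Yf_k|}{B_j},
\]
while $|a_{i,j}|$ and $|a_{i,j+1}|$ are at most $L^2\av{|f_i|}{B_j}$. Changing one factor at a time, we obtain
\begin{equation}\label{step}
\Big|\prod_{k=1}^ma_{k,j+1}-\prod_{k=1}^ma_{k,j}\Big|\le C\sum_{k=1}^mR_j\av{|Yf_k|}{B_j}\prod_{i\ne k}\av{|f_i|}{B_j}.
\end{equation}
Choose $z\in Z_j$ with $\rho(z,x_j)<R_j$. The ball $Q=B_\rho(z,2R_j)\in\cf_j$ satisfies $x\in B_j\subset Q\subset3B_j$. So each average on the right of \eqref{step} is at most $L^2$ times the average over $Q$ of the same function, extended by zero outside $B$. Finally, sum over $j\ge0$, noting that $a_{k,0}=(f_k)_B$ and that $a_{k,j}\to f_k(x)$ by continuity.
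\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Admissible balls are centered in $\overline{\Omega_0}$ and have radius less than $r_1$. Hence \eqref{bump} and \eqref{diam} give \eqref{W} for the restrictions of the weights to $B$. Multiply the inequality of Lemma \ref{pointwise} by $u$, take the $L^q(B)$ quasi-norm, and apply Theorem \ref{sums} to each of the $m$ terms. This is \eqref{poincare}.
\end{proof}

\begin{remark}\label{dilated}
The argument in \cite{MMN} starts from the version of \eqref{Jerison} with $2P$ on the right \cite[Theorem 11.20]{HK00}. It is well known that this version implies \eqref{Jerison}, and the same curve $\zeta$ shows it in a few lines. Let $d_j=(3/4)^jR$, $y_j=\zeta(R-d_j)$ and $D_j=B_\rho(y_j,d_j/2)$. Then $x\in2D_j\subset B$, and $D_j\cap D_{j+1}$ contains $B_\rho(y_{j+1},d_j/4)$. Telescoping from $D_0=\frac12B$ and using doubling gives
\[
|f(x)-f_{D_0}|\le C\sum_{j\ge0}d_j\,\av{|Yf|\chi_B}{B_\rho(x,2d_j)},\qquad x\in B.
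\]
By Fubini's theorem and doubling, each average has integral over $x\in B$ at most $C\int_B|Yf|$. Thus $\int_B|f-f_B|\le2\int_B|f-f_{D_0}|\le CR\int_B|Yf|$.
\end{remark}

\end{document}
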